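# A complete classification of SL(n) contravariant measure-valued valuations on polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge3$ we classify all $\mathrm{SL}(n)$ contravariant valuations on polytopes with values in signed Radon measures on $\mathbb R^n\setminus\{o\}$. No positivity, homogeneity, continuity or measurability is assumed. As a special case we solve the classification problem of Haberl and Parapatits for signed measures on the sphere, in every real degree $p$. For nonnegative measures, $\mathrm{SL}(n)$ contravariance alone characterizes the $L_p$ surface area measures precisely when $p>1-n$. This range includes the cone-volume measure.

## 1. Introduction

Throughout, $n\ge3$. Let $\mathcal P^n$ be the set of convex polytopes in $\mathbb R^n$, and $\mathcal P_o^n$ the set of those containing the origin $o$. We write $[\,\cdots]$ for convex hull and $V$ for volume. A map $\Phi$ is a *valuation* if
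$$\Phi(P\cup Q)+\Phi(P\cap Q)=\Phi(P)+\Phi(Q)$$
whenever all four sets lie in its domain. A map $A$ on $(0,\infty)$ is *additive* if $A(a+b)=A(a)+A(b)$; no regularity is implied.

Following [HP], a map $\mu$ from $\mathcal P_o^n$ to finite signed measures on $S^{n-1}$ is *contravariant of degree $p$* if
$$\int f\,d\mu(\phi P)=\int f\circ\phi^{-t}\,d\mu(P)$$
for all $\phi\in \mathrm{SL}(n)$ and all continuous $p$-homogeneous functions $f$ on $\mathbb R^n_*:=\mathbb R^n\setminus\{o\}$.

The symbol $\sum_F$ denotes the sum over the facets of $P$ that do not contain $o$. It is empty if $\dim P<n$. Such a facet has outer unit normal $u_F$, its hyperplane has distance $d_F$ from $o$, and $V_F=V([o,F])$. We write $S(P)$ for the classical surface area measure. For $p\neq1$, the $L_p$ surface area measure is
$$S_p(P)=n\sum_F d_F^{-p}V_F\,\delta_{u_F}.$$
In particular, $S_0/n$ is the cone-volume measure.

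### Previous results

Haberl and Parapatits [HP] classified the nonnegative contravariant valuations of degree $1$. For $p\ne1$ they proved that a nonnegative contravariant valuation of degree $p$ has the form
$$\mu(P)=c_1S_p(P)+c_2S_p(-P),\qquad c_1,c_2\ge0, \tag{1}$$
under any one of three hypotheses: $p>0$, or all values are discrete, or $\mu$ is $\mathrm{GL}(n)$ contravariant. This leaves open the $\mathrm{SL}(n)$ problem for $p\le0$, and the signed problem for all $p$. To my knowledge these are still the best results on the problem.

Later $\mathrm{SL}(n)$ classifications concern other target spaces. Regularity assumptions have been removed for real values by Ludwig and Reitzner [LR], and for covariant symmetric tensors by Zeng and Cheng [ZC]. Tang, Li and Leng [TLL], extending [L1], removed them for continuous functions with $Z(\phi P)=Z(P)\circ\phi^{-1}$.

The densities of our measures obey the other rule, $Z(\phi P)=Z(P)\circ\phi^t$. Li [L2] treated such functions under continuity and regularity hypotheses, or under $\mathrm{GL}_+(n)$ covariance. The recent classification [ILTV] of measure-valued valuations concerns star bodies and assumes weak* continuity.

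### New results

**Theorem A.** *Let $p\ne1$. If $p>1-n$, the nonnegative contravariant valuations of degree $p$ on $\mathcal P_o^n$ are exactly those in (1). For every $p\le1-n$ there are others.*

This follows from a general classification, for which we need some notation.

Let $\mathcal R(U)$ be the space of signed Radon measures on an open set $U$, that is, the real distributions of order zero. We identify a locally integrable function $f$ with $f\,du$. Pull-backs of distributions by submersions are written as for functions. Thus $\zeta(u_1)=\zeta\otimes du_2\cdots du_n$, and for an invertible linear map $L$,
$$(g\circ L)(B)=|\det L|^{-1}g(LB). \tag{2}$$
We call $\Phi:\mathcal P_o^n\to\mathcal R(\mathbb R^n_*)$ *contravariant* if $\Phi(\phi P)=\Phi(P)\circ\phi^t$ for all $\phi\in\mathrm{SL}(n)$. Equivalently, $\Phi(\phi P)$ is the image of $\Phi(P)$ under $\phi^{-t}$.

The *$p$-lift* $\hat\mu$ of a measure $\mu$ on the sphere is defined by
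$$\int\varphi\,d\hat\mu=\int_{S^{n-1}}\int_0^\infty\varphi(ru)\,r^{-p-1}\,dr\,d\mu(u).$$
As $\varphi$ ranges over $C_c(\mathbb R^n_*)$, the inner integral ranges over all continuous $p$-homogeneous functions. So lifting identifies contravariant valuations of degree $p$ with contravariant valuations $\Phi$ satisfying
$$\Phi(P)(su)=s^q\,\Phi(P)(u)\quad(s>0),\qquad q:=-n-p. \tag{3}$$
Let $\hat S(P)$ be the $1$-lift of $S(P)$.

We need three more families of valuations; their existence is proved in Section 2. Let $T=[o,v_1,\dots,v_k]$ with $v_1,\dots,v_k$ linearly independent, and put $t_i=u\cdot v_i$.

* For $\zeta\in\mathcal R(\mathbb R)$, the valuation $E_\zeta$ is determined by $E_\zeta(\{o\})=0$ and
$$E_\zeta(T)=\zeta(\max_i t_i):=\sum_i \mathbf 1\{t_i=\max_jt_j\}\,\zeta(t_i).$$

* Write $\eta[t_1,\dots,t_k]=\sum_i\eta(t_i)/\prod_{j\ne i}(t_i-t_j)$ for the divided difference. Call $\eta\in L^1_{\rm loc}(\mathbb R)$ *admissible* if $\eta[t_1,\dots,t_n]\in L^1_{\rm loc}(\mathbb R^n_*)$. For admissible $\eta$, the valuation $M_\eta$ vanishes in dimensions below $n$, and for $k=n$,
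$$M_\eta(T)=|\det(v_1,\dots,v_n)|\;\eta[t_1,\dots,t_n].$$

* For an additive map $\kappa:(0,\infty)\to\mathcal R(\mathbb R\setminus\{0\})$, put
$$N_\kappa(P)=\sum_F\,(t\mapsto t\,u_F/d_F)_*\,\kappa(V_F).$$

**Theorem B.** *A map $\Phi:\mathcal P_o^n\to\mathcal R(\mathbb R^n_*)$ is a contravariant valuation if and only if*
$$\Phi(P)=c_0+A(V(P))+c_1\hat S(P)+c_2\hat S(-P)+E_{\zeta_1}(P)+E_{\zeta_2}(-P)+M_\eta(P)+N_\kappa(P). \tag{4}$$
*Here $c_0,c_1,c_2\in\mathbb R$, the function $A$ is additive with $A(1)=0$ and $A(0):=0$, and $\zeta_1,\zeta_2,\eta,\kappa$ are as above.*

*The data are unique up to replacing $(\zeta_1,\zeta_2)$ by $(\zeta_1+c,\zeta_2-c)$ with $c\in\mathbb R$, and adding to $\eta$ a polynomial of degree at most $n-2$.*

The constants in (4) stand for multiples of Lebesgue measure. Put $t_\pm^\beta=|t|^\beta\mathbf 1\{\pm t>0\}$.

**Theorem C.** *Let $p\in\mathbb R$ and $q=-n-p$. The space of signed contravariant valuations of degree $p$ on $\mathcal P_o^n$ is spanned by the valuations*
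$$\sum_F d_F^{-p}\big(A_+(V_F)\,\delta_{u_F}+A_-(V_F)\,\delta_{-u_F}\big),\qquad A_\pm\text{ additive}, \tag{5}$$
*together with those whose lifts appear in the applicable rows of this table.*

| Degree | Lifts |
|---|---|
| $p=1$ | $\hat S(\pm P)$ |
| $p<0$ | $M_\eta(P)$ with $\eta=t_\pm^{-p-1}$ |
| $p\in\{-1,-2,\dots,1-n\}$ | $M_\eta(P)$ with $\eta=t^{-p-1}\log\lvert t\rvert$ |
| $p=1-n$ | $E_{\delta_0}(\pm P)$ |
| $p<1-n$ | $E_{t_+^q}(\pm P)$ and $E_{t_-^q}(\pm P)$ |
| $p=-n$ | $1$, $\ A(V(P))$ with $A$ additive, and $E_{\log\lvert t\rvert}(P)-E_{\log\lvert t\rvert}(-P)$ |

Thus all such valuations are discrete when $p\ge0$. For $1-n<p<0$ there are also absolutely continuous ones, but they change sign. Section 6 contains the extension to all polytopes, an Orlicz version, and the function-valued classification without regularity assumptions.

**Origins of the ideas.** The simplex dissection we use comes from Ludwig [Lu] and [HP]. For functions $\zeta$, the $E_\zeta$ are a form of Li's support-function and Euler-type valuations [L2]. The $N_\kappa$ are analogues of the facet sums in [TLL]. The new step is Proposition 5. There a cocycle argument gives regularity automatically, and the dissection identity becomes an overdetermined system of Euler–Poisson–Darboux type, which we solve.

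## 2. Construction of the valuations

We use the extension theorem of Volland and Groemer [Sch, Theorems 6.2.1 and 6.2.3]: a valuation on the polytopes of an affine space, with values in an abelian group, extends uniquely to a homomorphism on the group generated by their indicator functions.

Let $\mathcal B$ be the family of polytopes whose affine hull misses $o$. For $P=\{x:a_l\cdot x\le\beta_l\text{ for all }l\}$, put
$$\partial^\pm P=\bigcup_{\pm\beta_l>0}\big(P\cap\{a_l\cdot x=\beta_l\}\big).$$
These are the far and near sides of $P$ as seen from $o$. Both are finite unions of members of $\mathcal B$, and
$$\mathbf 1_{\partial^+P}(x)=\mathbf 1_P(x)-\lim_{t\downarrow1}\mathbf 1_P(tx),\qquad \mathbf 1_{\partial^-P}(x)=\mathbf 1_P(x)-\lim_{t\uparrow1}\mathbf 1_P(tx). \tag{6}$$
For $F\in\mathcal B$ we have $\partial^+[o,F]=F$.

**Lemma 1.**

1. *A valuation $\nu$ on $\mathcal B$ extends to the group generated by the $\mathbf 1_F$, $F\in\mathcal B$. The maps $P\mapsto\nu(\partial^\pm P)$ are valuations on $\mathcal P^n$.*
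2. *Let $\Psi$ be a valuation on $\mathcal P^n$. Then $\nu_+(F)=\Psi([o,F])-\Psi(\{o\})$ and $\nu_-(F)=\Psi(F)-\nu_+(F)$ are valuations on $\mathcal B$, and*
$$\Psi(P)=\mathbf 1_P(o)\Psi(\{o\})+\nu_+(\partial^+P)+\nu_-(\partial^-P).$$
3. *Each value of a valuation $\Phi$ on $\mathcal P_o^n$ is an integer combination of its values on simplices with a vertex at $o$, including $\{o\}$. In particular, these values determine $\Phi$.*

*Proof.* 1. The extension theorem applies in each affine subspace missing $o$. By uniqueness these extensions are compatible, so $\nu$ is defined on relative interiors of members of $\mathcal B$. Given finitely many $F_l\in\mathcal B$, take a hyperplane arrangement in which each $F_l$ is a union of relatively open cells $C$. Then $\nu(F_l)=\sum_{C\subset F_l}\nu(C)$. Hence $\nu$ respects all linear relations among the $\mathbf 1_{F_l}$. The second assertion follows from (6).

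2. In terms of the extension of $\Psi$, we have $\nu_+(F)=\Psi((0,1]F)$ and $\nu_-(F)=-\Psi((0,1)F)$. These are valuations. Each ray from $o$ meets $\partial^\pm P$ at most once, and checking on each ray gives
$$\mathbf 1_P=\mathbf 1_P(o)\mathbf 1_{\{o\}}+\mathbf 1_{(0,1]\partial^+P}-\mathbf 1_{(0,1)\partial^-P}.$$

3. If $P\cup Q$ is convex, then $[o,P]\cup[o,Q]=[o,P\cup Q]$ and $[o,P]\cap[o,Q]=[o,P\cap Q]$. So part 2 applies to $\Psi(P)=\Phi([o,P])$. For $P\in\mathcal P_o^n$ the set $\partial^-P$ is empty, and it remains to triangulate $\partial^+P$. ∎

**Lemma 2.** *The maps $E_\zeta$, $M_\eta$ and $N_\kappa$ exist and are contravariant valuations.*

*Proof.* In each case we give a valuation $\nu$ on $\mathcal B$ and take $\nu(\partial^+P)$. Contravariance is clear on simplices, so it holds in general by Lemma 1.

For $E_\zeta$, put
$$\nu(F)=\sum_{v\in F}\mathbf 1_{N(F,v)}(u)\,\zeta(u\cdot v),$$
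where $N(F,v)$ is the normal cone, taken to be empty if $v\notin F$. If $v\in F$ is not a vertex, then $N(F,v)\subset w^\perp$ for some $w$ not parallel to $v$. This hyperplane is null for $\zeta(u\cdot v)$, so only vertices contribute. For fixed $v$ the map $F\mapsto\mathbf 1_{N(F,v)}$ is a valuation, and therefore so is $\nu$.

For $N_\kappa$ and $M_\eta$, put $\nu(F)=0$ if $\dim F<n-1$. Let $\dim F=n-1$. For $N_\kappa$, let $\nu(F)$ be the summand in its definition. This is a valuation because $\kappa$ is additive.

For $M_\eta$, triangulate $F$ and add the prescribed expressions over the simplices $[v_1,\dots,v_n]$. If $\eta\in C^{n-1}$, the Hermite–Genocchi formula gives
$$\nu(F)(u)=d_F\int_F\eta^{(n-1)}(u\cdot x)\,dx. \tag{7}$$
This is independent of the triangulation and is a valuation. For general $\eta$, each required identity involves finitely many vertices $v$. Almost every $u$ separates them. For such $u$ we may replace $\eta$ by a polynomial with the same values at the points $u\cdot v$. So the identities hold almost everywhere. ∎

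**Lemma 3.** *The functions $t_\pm^\beta$ for $\beta>-1$, and $t^\beta\log|t|$ for $\beta=0,1,2,\dots$, are admissible.*

*Proof.* Fix $N>0$ and $0<\varepsilon<\min(1,\beta+1)$. Put
$$I_k=\int_{-N<t_1<\dots<t_k<N}|\eta[t_1,\dots,t_k]|\,(t_k-t_1)^{-\varepsilon}\,dt.$$
Polar coordinates show that $I_2<\infty$. Indeed, the radial factor is at most $r^{\beta-\varepsilon}(1+|\log r|)$, and the angular singularities at the axes and at the diagonal are integrable.

For $k\ge3$ use the recursion
$$\eta[t_1,\dots,t_k]=\frac{\eta[t_2,\dots,t_k]-\eta[t_1,\dots,t_{k-1}]}{t_k-t_1}.$$
Integrate the first term over $t_1\in(-\infty,t_2)$ and the second over $t_k\in(t_{k-1},\infty)$. This gives $I_k\le 2I_{k-1}/\varepsilon$. Since divided differences are symmetric, the lemma follows. ∎

## 3. The dissection equation

We first solve a cocycle equation by a standard small-divisor argument. Let $O$ be an open subset of a Euclidean space. For $f\in\mathcal D'(\mathbb R\times O)$, write $\tau_af(r,\cdot)=f(r+a,\cdot)$.

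**Lemma 4.** *Let $C:(0,\infty)\to\mathcal D'(\mathbb R\times O)$ be any map with $C(a+b)=C(a)+\tau_aC(b)$. Then*
$$C(a)=(\tau_a-1)K+B_a,$$
*where $K\in\mathcal D'(\mathbb R\times O)$, and $a\mapsto B_a\in\mathcal D'(O)$ is additive with $B_1=0$.*

*Proof.* Write $C(1)=f_++f_-$, with supports in $\{r\ge0\}$ and $\{r\le1\}$ respectively. The locally finite sum
$$K_0=\sum_{j\ge1}\tau_{-j}f_+-\sum_{j\ge0}\tau_jf_-$$
satisfies $(\tau_1-1)K_0=C(1)$. After subtracting $(\tau_a-1)K_0$, we may assume $C(1)=0$.

By symmetry in $a$ and $b$,
$$(\tau_b-1)C(a)=(\tau_a-1)C(b).$$
Taking $b=1$ shows that each $C(a)$ is $1$-periodic in $r$. Its mean $B_a$ over a period is additive in $a$, and $B_1=0$. After subtracting $B_a$, all $C(a)$ have mean zero.

There is $c>0$ with $|e^{2\pi im\sqrt2}-1|\ge c/|m|$ for all integers $m\ne0$. By Fourier series in $r$, the operators $\tau_{\pm\sqrt2}-1$ are therefore continuously invertible on mean-zero test functions on $(\mathbb R/\mathbb Z)\times O$. By duality they are invertible on mean-zero distributions. Put $K=(\tau_{\sqrt2}-1)^{-1}C(\sqrt2)$. The displayed identity with $b=\sqrt2$ gives $C(a)=(\tau_a-1)K$. ∎

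Let $u\in\mathbb R^k$, $i\ne j$ and $0<\lambda<1$. Put $w=(1-\lambda)u_i+\lambda u_j$. Let $L$ be the linear map that replaces the coordinate $u_j$ by $w$, and let $R$ be the one that replaces $u_i$ by $w$. Then $\det L=\lambda$ and $\det R=1-\lambda$.

Let $\iota(t)=(t,\dots,t)$. Let $\sigma$ be the measure on the union of the coordinate axes that equals $\operatorname{sgn}(t)\,t^{-2}dt$ on each axis.

**Proposition 5.** *Let $k\ge3$. Let $(g_D)_{D>0}$ be any family in $\mathcal R(\mathbb R^k_*)$ such that*
$$g_D=g_{\lambda D}\circ L+g_{(1-\lambda)D}\circ R \tag{8}$$
*for all $D$, $\lambda$ and $i\ne j$. Then*
$$g_D=A(D)+D\,\eta[u_1,\dots,u_k]+D\,\iota_*\kappa(D)+\alpha D^2\sigma. \tag{9}$$
*Here $A$ and $\kappa$ are additive, $A(1)=0$, $\alpha\in\mathbb R$, $\eta\in L^1_{\rm loc}(\mathbb R)$, and $\eta[u_1,\dots,u_k]\in L^1_{\rm loc}(\mathbb R^k_*)$.*

The proof has five steps. Continuity of a family of distributions always means weak continuity. By the Banach–Steinhaus theorem, pairing a continuous family of distributions with a continuous family of test functions gives a continuous function.

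### Step 1. Regularity in $D$

Take $(i,j)=(1,2)$. Write $u'=(u_3,\dots,u_k)$ and $O=\{(c,u'):c\ne0\}$. Define
$$C(D)(r,c,u')=g_D(cr,\,c(r+D),\,u').$$
Equation (8) with $D=a+b$ and $\lambda=a/D$ is exactly the hypothesis of Lemma 4. After a change of variables in $K$, we obtain on $\{u_1\ne u_2\}$
$$g_D(u)=K(u_2,c,u')-K(u_1,c,u')+B_D(c,u'),\qquad c=\frac{u_2-u_1}{D}. \tag{10}$$

The first two terms are continuous in $D$, and $\partial_1+\partial_2$ annihilates the third. The same argument applies to every pair of indices. So $(\partial_i+\partial_j)g_D$ is continuous in $D$ on $\{u_i\ne u_j\}$.

Fix $l\ge3$, and use the three pairs in $\{1,2,l\}$. It follows that $\partial_2g_D$ and $\partial_lg_D$ are continuous in $D$ on the set where $u_1,u_2,u_l$ are distinct. By (10), the same holds for $\beta_D((u_2-u_1)/D,u')$, where $\beta_D$ is either $\partial_cB_D$ or $\partial_lB_D$.

Given $\varphi\in C_c^\infty(O)$, test this family against
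$$D^{-1}\chi(u_1)\,\varphi\big((u_2-u_1)/D,\,u'\big),\qquad 1\le D\le2.$$
Here $\chi$ has integral one and is supported so far to the right that $u_1,u_2>u_l$ on the support. We find that $D\mapsto\langle\beta_D,\varphi\rangle$ is continuous on $[1,2]$. It is additive and vanishes at $1$, so it is zero. Hence $B_D$ is locally constant on $O$.

Thus on each half-space $\{u_i<u_j\}$ the last term of (10) is a real additive function $A_{ij}(D)$ with $A_{ij}(1)=0$. If two such half-spaces overlap, the difference of their additive functions is continuous, and hence zero. Since $k\ge3$, all the $A_{ij}$ equal a single function $A$.

The family $A(D)$ solves (8), and we subtract it. From now on, (10) holds with $B_D=0$ for every pair of indices.

### Step 2. We have $g_D=Dg_1$ wherever three coordinates are distinct

The hypotheses are symmetric in the indices, so it suffices to work on $U=\{u_1<u_2<u_3\}$. By Step 1, $G(D,u)=g_D(u)$ defines a distribution on $(0,\infty)\times U$. Write $\theta=D\partial_D$ and $u_{ij}=u_i-u_j$. Subscripts on $G$ and $H$ denote $u$-derivatives.

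In the coordinates $(c,u)$ of (10), the coordinate vector fields for $u_1$ and $u_2$ are
$$X_1=\partial_1+\theta/u_{12},\qquad X_2=\partial_2-\theta/u_{12}.$$
So (10) gives $X_1X_2G=0$. Expanding this and its analogues yields, for distinct $i,j\le3$,
$$G_{ij}=\theta\,\frac{G_i-G_j}{u_{ij}}+\frac{H}{u_{ij}^2},\qquad H:=\theta(\theta-1)G=D^2\partial_D^2G. \tag{11}$$

Put $x=u_{23}$, $y=u_{31}$, $z=u_{12}$ and $\Delta=xyz$. Then $x+y+z=0$, and $\Delta>0$ on $U$. Differentiate the equation for $G_{12}$ in $u_3$ and use (11) again:
$$G_{123}=\theta^2\sum_{i\le3}\frac{G_i}{\prod_{j\le3,\,j\ne i}u_{ij}}+\frac{H_3}{z^2}+\frac{y-x}{x^2y^2}\,\theta H. \tag{12}$$
The identity $2z^2=(x-z)(y-z)-xy$ gives
$$\frac{y-x}{x^2y^2}=\frac{(x-y)(y-z)(z-x)}{2\Delta^2}+\frac{\partial_3\log\Delta}{2z^2}.$$

Let $Y_i=\partial_i+\frac12(\partial_i\log\Delta)\,\theta$. These are coordinate vector fields for the coordinates $(\rho,u)$, where $\rho=D^2/\Delta$, so they commute. By (12), $G_{123}$ equals $z^{-2}Y_3H$ plus an expression invariant under cyclic permutations of $1,2,3$. The same computation applies after such a permutation. Therefore
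$$x^{-2}Y_1H=y^{-2}Y_2H=z^{-2}Y_3H=:Q.$$

The relation $Y_2Y_3H=Y_3Y_2H$ now reads
$$z^2Y_2Q-y^2Y_3Q+2xQ=0.$$
Multiply it by $x^2$ and sum over the cyclic permutations. The derivatives cancel, leaving
$$0=2(x^3+y^3+z^3)Q=6\Delta Q.$$
So $Q=0$, and $H=h(\rho,u_4,\dots,u_k)$ for some distribution $h$.

Since $\theta$ commutes with $X_1$ and $X_2$, we also have $X_1X_2H=0$. In the coordinates $(c,u)$,
$$\rho=-c^{-2}\,(1/x+1/y).$$
Hence $X_1X_2\rho=0$, while $X_1\rho$ and $X_2\rho$ never vanish. It follows that $\partial_\rho^2h=0$. So $H=h_0+\rho h_1$, where $h_0,h_1$ depend only on $u_4,\dots,u_k$. Integrating twice in $D$ gives
$$g_D=f_0+Df_1-h_0\log D+D^2\,\frac{h_1}{2\Delta}\qquad\text{on }U,$$
with $f_0,f_1\in\mathcal D'(U)$. By continuity this holds for every $D$. It remains to show that $h_1$, $h_0$ and $f_0$ vanish.

The functions $1,D,\log D,D^2$ are linearly independent. So $h_1/\Delta$ is a finite linear combination of the $g_D$, and thus the restriction of a Radon measure on $\mathbb R^k_*$. But $1/\Delta$ is not integrable on $\{0<u_1<u_2<1,\ 2<u_3<3\}$. Hence $h_1=0$.

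For the pairs $(1,2)$ and $(2,3)$, the maps $L$ and $R$ send $U$ into $U$. Comparing coefficients of $\log D$ in (8) gives $h_0=2h_0$, so $h_0=0$. Comparing constant terms then gives
$$f_0=f_0\circ L+f_0\circ R$$
for both pairs.

By (11), $\partial_i\partial_jf_0=0$ for distinct $i,j\le3$. So $\partial_3f_0$ is independent of $u_1$ and $u_2$, and the pair $(1,2)$ gives $\partial_3f_0=2\partial_3f_0$. Thus $\partial_3f_0=0$. In the same way, the pair $(2,3)$ gives $\partial_1f_0=0$. For the pair $(1,2)$ we now have $f_0\circ R=f_0$, so $f_0\circ L=0$. Since $f_0$ is independent of $u_1$ and $u_3$, it follows that $f_0=0$.

### Step 3. Splitting off the walls

Let $Z=\bigcup_{i\ne j}\{u_i=u_j\}$, and put $m_D=D^{-1}g_D|_Z$. The maps $L$ and $R$ for the pair $(i,j)$ fix $\{u_i=u_j\}$ pointwise. So (2) and (8) show that $m_D$ is additive in $D$.

By Step 2, $m_D$ is independent of $D$ wherever three coordinates are distinct, so it vanishes there. Thus $m_D$ is concentrated on points whose coordinates take at most two values.

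Let $b$ be the restriction of $g_1$ to the complement of $Z$. Then $g_D=D(b+m_D)$. Insert this into (8) and divide by $D$. Doubling $D$ doubles the $m$-terms and leaves the $b$-terms unchanged. Hence they satisfy separate equations:
$$b=\lambda\, b\circ L+(1-\lambda)\,b\circ R, \tag{13}$$
$$m_D(B)=m_{\lambda D}(LB)+m_{(1-\lambda)D}(RB)\qquad(B\subset\mathbb R^k_*\text{ compact}). \tag{14}$$

### Step 4. The measure $m_D$

After relabelling, a point with exactly two coordinate values lies in $\{u_1=u_2\ne u_3\}$. Let $B$ be a compact subset of this set, and use the pair $(2,3)$. Points of $RB$ have three distinct coordinates, so (14) gives
$$m_D(B)=m_{\lambda D}(LB).$$
For rational $\lambda$, the right side equals $\lambda\,m_D(LB)$.

If $B$ misses the third axis, then $LB$ stays in a fixed compact subset of $\mathbb R^k_*$ as $\lambda\to0$. Hence $m_D(B)=0$. So $m_D$ is concentrated on the diagonal and the coordinate axes. Its diagonal part has the form $\iota_*\kappa(D)$ with $\kappa$ additive.

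If $B$ lies on an axis, then $LB=\lambda B$. Therefore, on that axis, $t\,m_D$ is invariant under positive rational dilations. By continuity of dilation it is invariant under all positive dilations. So $m_D$ is a multiple of $t^{-2}dt$ on each half-axis.

The relation $m_D(B)=m_{\lambda D}(\lambda B)$ for real $\lambda$ now gives $m_{\lambda D}=\lambda m_D$ there. Thus $m_D=\alpha_i^\pm D\,t^{-2}dt$ on the half-axis through $\pm e_i$.

Finally, apply (14) with the pair $(i,j)$, $\lambda=1/2$ and $B=\{t(e_i-e_j):1\le t\le2\}$. Points of $B$ have three distinct coordinates, so $\alpha_i^++\alpha_j^-=0$ for all $i\ne j$. Since $k\ge3$, this forces $\alpha_i^\pm=\pm\alpha$ for a single $\alpha$. Hence
$$m_D=\iota_*\kappa(D)+\alpha D\sigma.$$

### Step 5. The measure $b$

Call the components of the complement of $Z$ *chambers*. Let $b^*$ be the permutation-symmetric measure that vanishes on $Z$ and agrees with $b$ on the chamber $u_1<\dots<u_k$.

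Equation (13) is also an identity of distributions in $(\lambda,u)$. Where $u_i\ne u_j$, we may use $w$ as a variable in place of $\lambda$. On $\{t_0<\dots<t_k\}$, let $b_l$ be the pull-back of $b$ by the projection omitting $t_l$. For adjacent pairs of indices, (13) becomes
$$\frac{b_{l+1}-b_l}{t_{l+1}-t_l}=\frac{b_l-b_{l-1}}{t_l-t_{l-1}}\qquad(0<l<k).$$
So $b_l=\gamma_0+t_l\gamma_1$ with distributions $\gamma_0,\gamma_1$ independent of $l$. Consequently, wherever all variables are distinct,
$$(s-t)\,b^*(s,t,\mathbf v)=(s-a)\,b^*(s,a,\mathbf v)-(t-a)\,b^*(t,a,\mathbf v). \tag{15}$$
Here $\mathbf v$ stands for the remaining variables.

We claim that, for $1\le r\le k$ and distinct variables,
$$b^*(u_1,\dots,u_r,\mathbf v)=f[u_1,\dots,u_r],\qquad f(t)=b^*(t,a_1,\dots,a_{r-1},\mathbf v)\prod_{l<r}(t-a_l). \tag{16}$$
This is trivial for $r=1$. For the inductive step, apply (15) with $(s,t,a)=(u_1,u_2,a_{r-1})$. Then use the case $r-1$ and the Leibniz identity
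$$\frac{(u_1-a)f[u_1,u_3,\dots,u_r]-(u_2-a)f[u_2,u_3,\dots,u_r]}{u_1-u_2}=\big((t-a)f\big)[u_1,\dots,u_r].$$
All these operations are linear with smooth coefficients, so they are valid for distributions.

Take $r=k$. No term of (16) charges a hyperplane $u_i=a_l$, by Fubini's theorem and because $b^*$ vanishes on $Z$. So (16) is an identity of measures wherever the $u_i$ are distinct and the $a_l$ are distinct.

Integrate it against a test function $\chi(a_1,\dots,a_{k-1})$ of integral one, supported where the $a_l$ are distinct. Since $a\ne0$ on this support, integrating $f$ produces a Radon measure $\eta$ on all of $\mathbb R$. We obtain $b^*=\eta[u_1,\dots,u_k]$ off $Z$.

Let the singular part $\eta_s$ of $\eta$ be concentrated on a Lebesgue null set $N$. On the set $\{u_1\in N,\ u_2,\dots,u_k\notin N\}$, off $Z$, we have
$$b^*=\frac{\eta_s(u_1)}{\prod_{j\ge2}(u_1-u_j)}.$$
The integral $\int du_2/|u_1-u_2|$ diverges near $u_2=u_1$. Local finiteness of $b^*$ therefore forces $\eta_s=0$. So $\eta\in L^1_{\rm loc}(\mathbb R)$ and $\eta[u_1,\dots,u_k]\in L^1_{\rm loc}(\mathbb R^k_*)$.

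Divided differences satisfy (13). Hence $b-b^*$ satisfies (13) and vanishes on one chamber. Suppose it vanishes on a chamber $C$ in which $u_i<u_l<u_j$ are consecutive coordinates, and use the pair $(i,j)$.

For $u\in C$ and $w>u_l$ we have $Lu\in C$. The corresponding points $Ru$ cover the chamber obtained by exchanging the order of $u_i$ and $u_l$. By (13), $b-b^*$ vanishes on that chamber. Taking $w<u_l$ treats the exchange of $u_l$ and $u_j$ in the same way. These exchanges connect all chambers, so $b=b^*$.

This proves Proposition 5. ∎

## 4. Proof of Theorem B

Every map (4) is a contravariant valuation, by Lemma 2 and the corresponding classical property of $S$ (see [HP]).

Conversely, let $\Phi$ be a contravariant valuation, and put $T_k=[o,e_1,\dots,e_k]$. We subtract valuations of the form (4) until $\Phi$ vanishes on all simplices with a vertex at $o$. By Lemma 1 this suffices. For $k<n$, all such simplices of dimension $k$ are $\mathrm{SL}(n)$ images of $T_k$.

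**Lower-dimensional values.** Let $k<n$, $i>k$ and $j\ne i$. The shear $e_i\mapsto e_i+te_j$ fixes $T_k$, so $u_j\partial_i\Phi(T_k)=0$. Thus $\partial_i\Phi(T_k)=0$ off the $i$th axis.

If $k\le n-2$, choose $l>k$ with $l\ne i$. Diagonal maps fixing $T_k$ give $(u_i\partial_i-u_l\partial_l)\Phi(T_k)=0$. So $\partial_i\Phi(T_k)=0$ near the $i$th axis as well.

It follows that
$$\Phi(T_k)=g(u_1,\dots,u_k)+\omega,\qquad g\in\mathcal R(\mathbb R^k), \tag{17}$$
with $\omega=0$ if $k\le n-2$. If $k=n-1$, then $\omega$ is the restriction of $\Phi(T_k)$ to the $n$th axis, and $g$ has no atom at the origin. In this case $g$ has finite variation near the origin because $\Phi(T_k)$ has finite variation near $e_n$.

Let $k\ge1$. Extend $\psi\in\mathrm{GL}(k)$ to an element of $\mathrm{SL}(n)$ by $e_n\mapsto e_n/\det\psi$, fixing the remaining basis vectors. Then
$$\Phi(\psi T_k)=g\circ\psi^t+\omega_{\det\psi},$$
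where $\omega_a$ is the image of $\omega$ under $t\mapsto at$. For $k\ge2$, permutations show that $g$ is symmetric and $\omega$ is even.

**Dissection.** The simplex $[o,v_1,\dots,v_k]$ is the union of the two simplices obtained by replacing $v_j$, respectively $v_i$, by $(1-\lambda)v_i+\lambda v_j$. They meet in a $(k-1)$-simplex with vertex $o$. So if $2\le k<n$ and $\Phi(T_{k-1})=0$, then
$$g=g\circ L+g\circ R,\qquad \omega=\omega_\lambda+\omega_{1-\lambda}. \tag{18}$$
By (2), the restriction of $g$ to $\{u_i=u_j\}$ equals $\lambda^{-1}+(1-\lambda)^{-1}$ times itself. Hence this restriction is zero.

We now proceed through $k=0,1,\dots,n$.

*The cases $k=0,1$.* By (17), $\Phi(\{o\})$ is a constant $c_0$, which we subtract. Then $\Phi(T_1)=g(u_1)$, and we subtract $E_g$.

*The case $k=2$.* Put $\gamma(s,t)=\operatorname{sgn}(t-s)\,g(s,t)$. As in Step 5, (18) gives
$$\gamma(s,t)=\gamma(s,w)+\gamma(w,t)$$
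for $s<w<t$. Since $\gamma$ is antisymmetric and does not charge the diagonal, this holds on all of $\mathbb R^3$. Integrating against a test function in $w$ gives $\gamma(s,t)=\zeta(t)-\zeta(s)$ with $\zeta\in\mathcal R(\mathbb R)$. Hence
$$g=\zeta(\max(u_1,u_2))-\zeta(\min(u_1,u_2)).$$
We subtract $E_\zeta(P)-E_{\zeta(-\,\cdot)}(-P)$. This removes $g$, and it does not change the values on $T_0$ and $T_1$.

*The cases $3\le k<n$.* Apply Proposition 5 to the constant family $g_D=g$. For rational $D$, the right side of (9) is a polynomial in $D$ without constant term. So $g=0$ on $\mathbb R^k_*$. Also $g$ has no atom at the origin, because it does not charge $\{u_1=u_2\}$.

*The measure $\omega$ for $k=n-1$.* By (18), $\omega_{a+b}=\omega_a+\omega_b$ for $a,b>0$. Since $\omega_a$ is continuous in $a$, we get $\omega_a=a\omega$. As $\omega$ is even, it is a multiple of $t^{-2}dt$, and thus of $\hat S(T_{n-1})$. We subtract this multiple of $\hat S$, which vanishes in dimensions below $n-1$.

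*The case $k=n$.* Now $\Phi$ vanishes on all lower-dimensional simplices with vertex $o$. By contravariance,
$$\Phi([o,v_1,\dots,v_n])=g_D(u\cdot v_1,\dots,u\cdot v_n),\qquad D=\det(v_1,\dots,v_n)>0,$$
where $g_D$ depends only on $D$. The dissection gives (8), so (9) holds.

The valuation $\hat S(P)-\hat S(-P)$ also vanishes in lower dimensions, so it too has the form (9). Its value at $T_n$ shows that its coefficient $\alpha$ is $-1/(n-1)!$. Subtracting a multiple of it makes $\alpha=0$. Then (9) and (2) say that, on simplices with vertex $o$,
$$\Phi(P)=A(n!\,V(P))+M_\eta(P)+N_{\kappa(n!\,\cdot)}(P).$$
This proves the representation (4).

**Uniqueness.** Suppose that (4) vanishes identically. The value at $\{o\}$ gives $c_0=0$.

Only the terms $\hat S(\pm P)$ and $N_\kappa$ charge lines. Restricting to the facet normal lines of $sT_n$, for $s>0$, gives $c_1=c_2=0$ and $\kappa=0$.

The value at $T_2$ gives $\zeta_1(u_2)+\zeta_2(-u_1)=0$ on $\{u_1<u_2\}$. So $\zeta_1=-\zeta_2$ is constant, and the two $E$-terms cancel.

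Finally, $A(D/n!)+D\,\eta[u_1,\dots,u_n]=0$ for all $D$. Taking $D=n!$ gives $\eta[u_1,\dots,u_n]=0$, and then $A=0$. Fixing suitable $u_2,\dots,u_n$ by Fubini's theorem shows that $\eta$ is almost everywhere a polynomial of degree at most $n-2$.

Conversely, the two stated changes of data do not affect the values on simplices. ∎

## 5. Proofs of Theorems C and A

A Radon measure $f$ on $\mathbb R$ with $f(st)=s^\beta f(t)$ for all $s>0$ is a combination of $t_\pm^\beta$ away from zero. By local finiteness, it is therefore

* a combination of $t_\pm^\beta$ if $\beta>-1$;
* a multiple of $\delta_0$ if $\beta=-1$;
* zero if $\beta<-1$.

**Proof of Theorem C.** The substitution $u\mapsto su$ acts on the data of (4) as follows. It fixes $c_0$ and $A$, and multiplies $c_1,c_2$ by $s^{-n-1}$. It replaces $\zeta_i(t)$ by $\zeta_i(st)$. It replaces $\eta(t)$ by $s^{1-n}\eta(st)$, and acts in the same way on each $\kappa(a)$.

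By the uniqueness statement in Theorem B, (3) is equivalent to the following conditions.

1. $c_0=0$ and $A=0$ unless $p=-n$, and $c_1=c_2=0$ unless $p=1$.
2. Each $\kappa(a)$ is homogeneous of degree $\beta:=-p-1$.
3. For each $s$, the measures $\zeta_i(st)-s^q\zeta_i(t)$, $i=1,2$, are opposite constants.
4. For each $s$, the function $\eta(st)-s^\beta\eta(t)$ is a polynomial of degree at most $n-2$.

Condition 2 means that $\kappa(a)=A_+(a)t_+^\beta+A_-(a)t_-^\beta$ on $\mathbb R\setminus\{0\}$, with $A_\pm$ additive. Then $N_\kappa$ is the lift of (5).

Differentiating condition 3 at $s=1$ gives
$$t\zeta_1'-q\zeta_1=c=-(t\zeta_2'-q\zeta_2).$$
If $q\ne0$, the equivalent pair $(\zeta_1+c/q,\ \zeta_2-c/q)$ is homogeneous of degree $q$. If $q=0$, the pair becomes homogeneous after subtracting $(c\log|t|,-c\log|t|)$. The list above now gives the $E$-terms of the table.

Differentiating condition 4 shows that $t\eta'-\beta\eta$ is a polynomial of degree at most $n-2$. The operator $t\partial_t-\beta$ sends $t^j$ to $(j-\beta)t^j$. For integers $\beta\ge0$, it sends $t^\beta\log|t|$ to $t^\beta$.

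So, modulo polynomials of degree at most $n-2$, the function $\eta$ is homogeneous of degree $\beta$, apart from a possible multiple of $t^\beta\log|t|$ when $\beta\in\{0,\dots,n-2\}$. Since $\eta$ is locally integrable, the homogeneous part vanishes unless $\beta>-1$, that is, $p<0$. This gives the $M$-terms of the table.

Conversely, all listed data satisfy conditions 1–4, and the listed functions $\eta$ are admissible by Lemma 3. ∎

**Proof of Theorem A.** The maps (1) are of the form (5), so they are contravariant valuations of degree $p$.

Let $p>1-n$, $p\ne1$, and let $\mu$ be a nonnegative contravariant valuation of degree $p$. By Theorem C, its lift is $N_\kappa+M_\eta$, where $\eta^{(n-1)}$ is a homogeneous distribution of degree $q<-1$. The two summands are mutually singular, so both are nonnegative. Hence the functions $A_\pm$ in (5) are nonnegative and additive, and therefore linear. This gives the right side of (1).

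It remains to show that $M_\eta=0$. We know that $\eta[u_1,\dots,u_n]\ge0$ almost everywhere. For a nonnegative mollifier $\chi$,
$$(\eta*\chi)[u_1,\dots,u_n]=\int\chi(s)\,\eta[u_1-s,\dots,u_n-s]\,ds\ge0.$$
Letting the $u_i$ coalesce gives $(\eta*\chi)^{(n-1)}\ge0$. So $\eta^{(n-1)}$ is a nonnegative distribution, and hence a Radon measure. Being homogeneous of degree $q<-1$, it is zero. Thus $M_\eta=0$.

For $p\le1-n$, consider the measures on the sphere with densities
$$u\mapsto\int_P|u\cdot x|^{-n-p}\,dx\quad(p<1-n),\qquad u\mapsto V_{n-1}(P\cap u^\perp)\quad(p=1-n).$$
These are the classical moment and intersection functions. Their $q$-homogeneous extensions are valuations satisfying $Z(\phi P)=Z(P)\circ\phi^t$. So they define nonnegative contravariant valuations of degree $p$. They are nonzero and absolutely continuous, and hence not of the form (1). ∎

## 6. Further consequences

### All polytopes

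**Corollary 6.** *The contravariant valuations $\Psi:\mathcal P^n\to\mathcal R(\mathbb R^n_*)$ are exactly the maps*
$$\Psi(P)=c\,\mathbf 1_P(o)+\nu_+(\partial^+P)+\nu_-(\partial^-P),\qquad \nu_\pm(F)=\Phi_\pm([o,F]),$$
*where $c\in\mathbb R$ and $\Phi_\pm$ have the form (4) with $c_0=0$.*

*Proof.* These maps are contravariant valuations by Lemma 1. Conversely, decompose $\Psi$ as in part 2 of Lemma 1. The measure $\Psi(\{o\})$ is constant by (17). Now apply Theorem B to $\Phi_\pm(P)=\nu_\pm(\partial^+P)$. ∎

### Orlicz surface area measures

One motivation stated in [HP] was to find the Orlicz analogue of the surface area measure. Replacing homogeneity by finiteness singles out a natural candidate.

**Corollary 7.** *The contravariant valuations on $\mathcal P_o^n$ with values in finite nonnegative measures on $\mathbb R^n_*$ are exactly the maps*
$$\Phi(P)=\sum_FV_F\,(t\mapsto t\,u_F/d_F)_*\kappa_0,$$
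*where $\kappa_0$ is a finite nonnegative measure on $\mathbb R\setminus\{0\}$.*

*Proof.* These maps are special cases of $N_\kappa$. For the converse, follow Section 4. The measures $g(u_1,\dots,u_k)$ with $k<n$, and the multiples of $t^{-2}dt$, are finite only when they vanish. So $\Phi$ vanishes in lower dimensions, and (9) applies.

Taking $D=1$ shows that $\alpha=0$ and that $b=\eta[u_1,\dots,u_n]$ is nonnegative and integrable. Finiteness then forces $A=0$. Integrating (13) gives $\int b=2\int b$, so $b=0$. Finally, $\kappa$ is additive and nonnegative, so $\kappa(a)=a\,\kappa(1)$. ∎

Thus every such valuation is a mixture of dilates and reflections of the single measure $\sum_FV_F\,\delta_{u_F/d_F}$. Let $h_Q$ be the support function of a convex body $Q$. The integral of $\varphi\circ h_Q$ against this measure is the Orlicz mixed volume $V_\varphi(P,Q)$ of [GHW, XJL].

### Function-valued valuations without regularity

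**Corollary 8.** *The valuations $Z:\mathcal P_o^n\to L^1_{\rm loc}(\mathbb R^n_*)$ with $Z(\phi P)=Z(P)\circ\phi^t$ for all $\phi\in\mathrm{SL}(n)$ are exactly the maps*
$$Z(P)=c_0+A(V(P))+E_{\zeta_1}(P)+E_{\zeta_2}(-P)+M_\eta(P),$$
*with data as in Theorem B and $\zeta_1,\zeta_2\in L^1_{\rm loc}(\mathbb R)$. All values are continuous if and only if $\zeta_1,\zeta_2$ have continuous representatives on $\mathbb R$ and $\eta[u_1,\dots,u_n]$ has one on $\mathbb R^n_*$.*

*Proof.* Since the values do not charge lines, $c_1=c_2=0$ and $\kappa=0$ in (4). On $\{u_1<u_2\}$ we have
$$Z(T_2)=c_0+\zeta_1(u_2)+\zeta_2(-u_1).$$
Integrating against test functions in the other variables gives the stated regularity of each $\zeta_i$. The value $Z(T_n)$ then gives that of the divided difference. The converse follows from part 3 of Lemma 1. ∎

By (7) and the divergence theorem, $M_\eta(P)(u)=\int_P(t\eta)^{(n)}(u\cdot x)\,dx$ for smooth $\eta$. The section integrals in [L2] correspond to the case where $(t\eta)^{(n)}$ is an atomless measure. If $\eta^{(n-1)}$ is continuous and nowhere differentiable, then (7) still gives continuous functions, although $(t\eta)^{(n)}$ is not a measure. These examples appear to be missing from Theorems 1 and 2 of the arXiv version of [L2]. No result of that paper is used here.

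### The plane

The hypothesis $n\ge3$ is necessary. Let $n=2$. For a point $x$ of an edge $F$ not containing $o$, let $\phi_x\in\mathrm{SL}(2)$ be the map with $\phi_xe_1=x$ and $\phi_xe_2$ parallel to $F$. Let $m\ge0$ be any continuous function on $\mathbb R^2_*$ that is homogeneous of degree $-2-p$. Then
$$u\mapsto\sum_Fd_F\int_Fm(\phi_x^tu)\,dx$$
is the density of a nonnegative contravariant valuation of degree $p$. So the conclusion (1) fails in the plane for every $p$.
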